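\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathbf{g}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A variational proof of local existence for the Einstein vacuum equations with timelike boundary in the maximal gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fournodavlos and Smulevici on the existence of vacuum spacetimes with a timelike boundary, whose time slices are maximal near the boundary, meet it orthogonally, and cut it in surfaces of prescribed conformal class. Our unknown is the second fundamental form in a moving orthonormal frame, and it is traceless by construction. The main observation is that the momentum constraint is the natural boundary condition of a symmetric quadratic form which is positive pointwise. The reduced wave equation and its boundary conditions then become one variational identity, whose energy estimate has no boundary terms. A single linear estimate yields both the solution of the reduced system and the vanishing of its Ricci tensor.
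\end{abstract}

\section{Introduction}

The Einstein vacuum equations (EVE),
\begin{equation}\label{EVE}
\mathrm{Ric}(\g)=0,
\end{equation}
are evolution equations with constraints. Their initial data are a Riemannian $3$-manifold $(\Sigma,h)$ and a symmetric $2$-tensor $k_0$ such that
\begin{equation}\label{constraints}
R(h)-|k_0|^2+(\tr k_0)^2=0,\qquad d\tr k_0-\dv k_0=0 .
\end{equation}
If $\Sigma$ has no boundary, then by the theorem of Choquet-Bruhat and Geroch \cite{Choq,CG} the data have a maximal development. This is a globally hyperbolic vacuum development into which every other one embeds isometrically, by a map fixing $\Sigma$.

If $\Sigma$ has a boundary $S$, one looks instead for a spacetime bounded by $\Sigma$ and by a timelike hypersurface $\T$ issuing from $S$. The conditions imposed on $\T$ must give estimates for a reduced system, and they must also propagate the constraints. This was first achieved by Friedrich \cite{Fried} for anti-de Sitter asymptotics and by Friedrich and Nagy \cite{FN} for \eqref{EVE}. The harmonic gauge was treated by Kreiss, Reula, Sarbach and Winicour \cite{KRSW}; see \cite{ST} for a survey. More recent work concerns totally geodesic boundaries \cite{FS2,Su} and other geometric boundary data \cite{AA1,AA2}.

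This paper is about the problem solved by Fournodavlos and Smulevici in \cite{FS}. One seeks a metric
\begin{equation}\label{metric}
\g=-\Phi^2dt^2+g_{ij}\,dx^idx^j\qquad\text{on }\mathcal M=[0,T]\times\Sigma .
\end{equation}
The boundary $\T=[0,T]\times S$ is then timelike and orthogonal to the slices $\Sigma_t=\{t\}\times\Sigma$, whose second fundamental form we denote by $k$. We give a new proof of the main result of \cite{FS}.

\begin{theorem}\label{main}
Let $(\Sigma,h,k_0)$ be a smooth solution of \eqref{constraints} on a $3$-manifold with compact boundary $S$, with $\tr k_0=0$ near $S$. Let $[q_t]$, $0\le t\le T_0$, be a smooth family of conformal classes on $S$ which satisfies the compatibility conditions of Subsection \ref{sec:data}. Then there are $T\in(0,T_0]$ and a smooth solution of \eqref{EVE} of the form \eqref{metric} such that:
\begin{itemize}
\item[(i)] every $\Sigma_t$ is a Cauchy hypersurface, and $(g,k)=(h,k_0)$ on $\Sigma_0$;
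\item[(ii)] $\tr k=0$ in a neighbourhood of $\T$;
\item[(iii)] $\Phi=1$ on $\T$, and the metric induced on $\Sigma_t\cap\T$ belongs to $[q_t]$.
\end{itemize}
The time $T$ can be chosen to depend continuously on the initial and boundary data.
\end{theorem}

\begin{remark}
The statement in \cite{FS} names no regularity class, and its proof is carried out in Sobolev spaces. We take smooth data and obtain a smooth solution. The time $T$ depends on only finitely many derivatives of the data near $S$; we do not try to minimise their number.
\end{remark}

As in \cite{FS}, we solve a wave equation for $k$, which goes back to \cite{CBR,CK}, on a collar of $S$. We prescribe the traceless tangential part of $k$ on the boundary and impose the momentum constraint there. The difficulty is that the latter condition mixes normal and tangential derivatives. To see how we deal with it, take a flat half-space $\{x^3\le0\}$ and a traceless $k$ whose traceless tangential part vanishes on the boundary. In terms of $X=(\sqrt2k_{13},\sqrt2k_{23},k_{33})$, the condition $\dv k=0$ on the boundary reads
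\[
\p_3X_3+\tfrac1{\sqrt2}\,\p_AX_A=0,\qquad \p_3X_A-\tfrac1{\sqrt2}\,\p_AX_3=0\qquad(A=1,2).
\]
These are exactly the natural boundary conditions of the quadratic form
\begin{equation}\label{model}
|\p X|^2+\tfrac1{\sqrt2}\big[(\p_aX_a)^2-\p_aX_b\,\p_bX_a\big]\ \ge\ \big(1-\tfrac1{\sqrt2}\big)|\p X|^2 .
\end{equation}
The bracket is a null Lagrangian, so the interior operator is still the Laplacian. The problem can therefore be solved like the Neumann problem for the wave equation, by Galerkin's method. This replaces the analysis of the boundary flux, the trace inequality with explicit constants, and the adjoint problem in \cite{FS}.

Two further choices shorten the proof. First, we make $k$ traceless from the start. The maximal gauge then does not have to be propagated, and the momentum constraint does not have to be modified, either on the boundary or in the recovery of the EVE. Second, we commute the wave equation only with $\p_t$, and our linear estimate involves only the time derivatives of the sources. The terms with two spatial derivatives of $g$ then cause no loss, and their exact form is never needed.

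Several ingredients are not new. The weight $\sqrt2$ is present in the energy of \cite{FS}, where it is also observed that the boundary conditions agree with their adjoints. The linearised boundary conditions for a traceless unknown were written down earlier by Alekseenko \cite[(42)]{Ale}. Changing a conormal derivative by a null Lagrangian is a familiar device in elasticity \cite{DKV}. Combining time differentiation with elliptic regularity is a standard method for mixed problems \cite{DH,Shi}, and for Galerkin's method we follow \cite{LM}. No result of \cite{FS} is used.

Section \ref{sec:frame} sets up the reduced system. In Section \ref{sec:exist} we localise the problem and solve this system. In Section \ref{sec:EVE} we show that the solution satisfies the EVE.

\section{Framework}\label{sec:frame}

Let $\g$ be any metric of the form \eqref{metric}, and put $e_0=\Phi^{-1}\p_t$. Time derivatives of tensors on $\Sigma_t$ are Lie derivatives along $\p_t$. We write $\nabla$ and $R_{ij}$ for the connection and the Ricci tensor of $g$. The Ricci tensor of $\g$ is $\R_{\alpha\beta}$, the index $0$ referring to $e_0$, and $\G_i=\R_{0i}$. The standard $3+1$ identities are $\p_tg=-2\Phi k$ and
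\begin{align}
\R_{ij}&=R_{ij}-e_0k_{ij}-\Phi^{-1}\nabla_i\nabla_j\Phi+k_{ij}\tr k-2k_i{}^lk_{lj},\label{Rij}\\
\R_{00}&=e_0\tr k+\Phi^{-1}\Delta_g\Phi-|k|^2,\qquad \G_i=\nabla_i\tr k-\nabla^jk_{ij}.\label{R0}
\end{align}
In particular, the constraints say that $\R_{00}+g^{ij}\R_{ij}=0$ and $\G=0$. Let $\ell_n$ stand for any linear differential operator in $(t,x)$ of order at most $n$, with smooth coefficients, applied to $\R_{\alpha\beta}$. The contracted Bianchi identities read
\begin{align}
e_0(\R_{00}+g^{ij}\R_{ij})&=2\nabla^i\G_i+\ell_0,\label{B0}\\
e_0\G_i&=\nabla^j\R_{ij}-\tfrac12\nabla_i(g^{jl}\R_{jl}-\R_{00})+\ell_0.\label{Bi}
\end{align}
We write $f=O(t^\infty)$ if $f$ is smooth and vanishes to infinite order at $t=0$.

\subsection{Boundary data and compatibility conditions}\label{sec:data}

Fix a collar $K=S\times[-1,0]\subset\Sigma$ on which $\tr k_0=0$, with $S=\{x^3=0\}$. Let $\phi$ be a smooth positive function on $[0,T_0]\times\p K$, equal to $1$ on $[0,T_0]\times S$. The operator $\Delta_h-|k_0|^2$ on $K$ is invertible under Dirichlet conditions. Hence the equations
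\begin{equation}\label{formal}
\p_tg=-2\Phi k,\qquad \R_{ij}=0,\qquad \Delta_g\Phi=|k|^2\Phi,\qquad \Phi|_{\p K}=\phi
\end{equation}
determine recursively, from $(h,k_0)$, the Taylor series of $g,k,\Phi$ at $t=0$. The maximum principle gives $\Phi|_{t=0}>0$. The \emph{compatibility conditions} require that $g|_{TS}$ and $q_t$ be conformal on $S$ as formal power series in $t$.

Equivalently, $[h|_{TS}]=[q_0]$, and the traceless parts of $k_A{}^B$ and of $-\frac12q^{BC}\p_tq_{AC}$ have the same Taylor series on $S$. These are the conditions of \cite{FS}, where $\phi\equiv1$ on the collar. Allowing any $\phi$ on the inner boundary also covers a lapse determined on all of $\Sigma$. It makes the conditions necessary as well: any solution as in Theorem \ref{main} satisfies \eqref{formal} on a thin collar, with $\phi=\Phi|_{\p K}$.

Let $\mathcal N_r$ be the sum of $T_0^{-1}$ and of the $C^r$ norms of $h^{\pm1}$, $k_0$ on $K$ and of $q^{\pm1}$, $\phi^{\pm1}$. We call a quantity \emph{controlled} if it is bounded by a nondecreasing function of some $\mathcal N_r$. We will show that $T^{-1}$ is controlled. Decreasing $T$, one can then take it to be a positive continuous function of $\mathcal N_r$.

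\begin{lemma}\label{lem:approx}
For some $T_1\in(0,1]$ there is a smooth metric $\bar\g=-\bar\Phi^2dt^2+\bar g$ on $[0,T_1]\times K$, with initial data $(h,k_0)$, such that
\[
\tr\bar k=0,\qquad \bar\Phi|_{\p K}=\phi,\qquad \bar g|_{TS}\in[q_t]\ \text{ on }S,\qquad \mathrm{Ric}(\bar\g)=O(t^\infty).
\]
Given $N$, we may arrange that $T_1^{-1}$ and the $C^N$ norms of $\bar g^{\pm1},\bar\Phi^{\pm1}$ are controlled.
\end{lemma}

\begin{proof}
By Borel's lemma, choose $\bar g,\bar\Phi$ with the Taylor series given by \eqref{formal}. After adding $O(t^\infty)$ terms, the two boundary conditions hold exactly; for $\bar g$ this uses the compatibility conditions. We have $\R_{ij}=O(t^\infty)$, and $\R_{00},\G$ vanish at $t=0$ by \eqref{constraints}. Differentiating \eqref{B0}--\eqref{Bi} repeatedly in $t$ gives $\R_{00},\G=O(t^\infty)$. Then $\tr\bar k=O(t^\infty)$ by \eqref{R0}. Since $\p_t\log\det\bar g=-2\bar\Phi\tr\bar k$, the factor $(\det h/\det\bar g)^{1/3}$ is $1+O(t^\infty)$. Multiplying $\bar g$ by it makes $\tr\bar k=0$ and preserves the other properties.

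Each Taylor coefficient is controlled in $C^N$ by elliptic estimates, and $1/\bar\Phi|_{t=0}$ is controlled by Harnack's inequality. In Borel's lemma, the remainder after the Taylor polynomial of degree $N$ can be given $C^N$ norm at most $1$. This gives the last assertion.
\end{proof}

\subsection{The reduced equations and boundary conditions}

Equip $K$ with a fixed product metric and denote its connection by $\p$. Integrals and Sobolev norms refer to this metric. Indices $a,b,c\in\{1,2,3\}$ and $A,B\in\{1,2\}$ refer to a local orthonormal basis $\mathring e_1,\mathring e_2,\mathring e_3=\p_3$, and are summed when repeated. Nothing below depends on the choice of $\mathring e_1,\mathring e_2$.

Our unknowns are the lapse $\Phi$, a traceless symmetric tensor $u_{ab}$, and an automorphism $e$ of $TK$ which preserves $TS$. Put $e_a=e(\mathring e_a)$, and let $g$ be the metric for which the $e_a$ are orthonormal. We evolve $e$ by
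\begin{equation}\label{frame}
\p_te_A=\Phi\,u_{AB}e_B,\qquad \p_te_3=\Phi\,(u_{33}e_3+2u_{3A}e_A),
\end{equation}
which we abbreviate as $\p_te=\Phi\,e\Lambda(u)$, with $\Lambda$ linear. It gives $\p_tg^{-1}=2\Phi\,u_{ab}\,e_a\otimes e_b$. Thus $k(e_a,e_b)=u_{ab}$, and $\tr k=0$ identically.

The metric $\bar\g$ arises in this way from a triple $(\bar\Phi,\bar u,\bar e)$. Indeed, let $\bar e_3$ be the unit normal to the level sets of $x^3$. Choose $\bar e|_{TS}$ at $t=0$ symmetric and positive, with $\bar e_A$ orthonormal for $h$, and solve the linear equation $\p_t\bar e_A=\bar\Phi\,(\bar k\bar e_A)^\top$, where $\top$ is the $\bar g$-orthogonal projection onto $TS$. The $\bar e_a$ remain orthonormal. Differentiating $\bar g(\bar e_3,\bar e_a)=\delta_{3a}$ gives the second equation in \eqref{frame}, with $\bar u_{ab}=\bar k(\bar e_a,\bar e_b)$.

We set $v=u-\bar u$ and identify $v$ with the pair $(\hat v,X)$, where
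\[
\hat v_{AB}=v_{AB}+\tfrac12v_{33}\delta_{AB},\qquad X_A=\sqrt2\,v_{A3},\qquad X_3=v_{33}.
\]
For a second traceless tensor $w=(\hat w,Y)$, put $v\cdot w=\hat v_{AB}\hat w_{AB}+X_aY_a$. Writing $e_a$ also for the covariant derivative $\p_{e_a}$, we define
\begin{gather*}
V=\{w\in H^1(K):\ \hat w=0\text{ on }\p K\},\\
Q(v,w)=e_av\cdot e_aw+\tfrac1{\sqrt2}\big(e_aX_a\;e_bY_b-e_aX_b\;e_bY_a\big).
\end{gather*}
The form $Q$ is symmetric. Since $|e_aX_b\,e_bX_a|\le e_aX_b\,e_aX_b$, it satisfies the pointwise bound
\begin{equation}\label{positive}
Q(v,v)\ge\big(1-\tfrac1{\sqrt2}\big)\,e_av\cdot e_av .
\end{equation}
Finally, we group the variables as
\[
\gamma=(e,\p e),\qquad \Psi=(\Phi,\p\Phi,\p^2\Phi),\qquad z=(v,\p_tv,\p v,\gamma,\p\gamma,\Psi,\p_t\Psi).
\]
The \emph{reduced system} consists of \eqref{frame} and
\begin{gather}
\Delta_g\Phi=u_{ab}u_{ab}\,\Phi,\qquad \Phi|_{\p K}=\phi,\label{lapse}\\
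v(t)\in V,\qquad \int_K\Phi^{-2}\p_t^2v\cdot w+Q(v,w)=\int_KF\cdot w+Z\cdot\p_3w\quad\text{for all }w\in V,\label{wave}
\end{gather}
with the sources $F$ and $Z$ provided by the next proposition.

\begin{proposition}\label{prop:reduced}
There are functions $F(t,x,z)$ and $Z(t,x,v,\gamma)$, smooth where $e$ is invertible and $\Phi>0$, with the following properties.
\begin{itemize}
\item[(a)] If $v$, $e-\bar e$ and $\Phi-\bar\Phi$ are $O(t^\infty)$, then so are $F$ and $Z$.
\item[(b)] Let $(\Phi,v,e)$ be a smooth solution of the reduced system with $v=0$ and $e=\bar e$ at $t=0$. Then the metric \eqref{metric} has initial data $(h,k_0)$, satisfies $\tr k=0$, $\R_{00}=0$ and condition (iii) of Theorem \ref{main}, and
\begin{equation}\label{reducedRic}
e_0\R_{ij}-\nabla_i\G_j-\nabla_j\G_i\ \text{ is a multiple of }g_{ij},\qquad \G=0\ \text{ on }\p K .
\end{equation}
\end{itemize}
\end{proposition}

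\begin{proof}
We have $Q(v,w)=J_a\cdot e_aw$, where $J_a$ has the components
\[
\hat J_a=e_a\hat v,\qquad J_{ab}=e_aX_b+\tfrac1{\sqrt2}(\delta_{ab}\,e_cX_c-e_bX_a).
\]
Put $Lv=\p_i(e_a^iJ_a)$ and $\nu=e_3(x^3)\neq0$. As the $e_A$ are tangent to $\p K$, Green's formula gives
\begin{equation}\label{Green}
\int_KQ(v,w)=-\int_KLv\cdot w+\Big[\int_S\nu J_{3b}Y_b\Big]_{x^3=-1}^{x^3=0},\qquad w\in V .
\end{equation}
The second derivatives in $e_be_cX_c-e_ae_bX_a$ cancel. So $Lv$ equals $g^{ij}\p_i\p_jv$ up to a function of $(v,\p v,\gamma)$.

Now assume \eqref{frame}. Since $\tr k=0$, the variation formula for the Ricci tensor is
\[
\p_tR_{ij}=\Delta_g(\Phi k_{ij})-\nabla^l\nabla_i(\Phi k_{lj})-\nabla^l\nabla_j(\Phi k_{li}).
\]
Apply $e_0$ to \eqref{Rij}, commute the covariant derivatives, and use $\G=-\dv k$. We find that $e_0\R_{ij}-\nabla_i\G_j-\nabla_j\G_i$ equals $\Delta_gk_{ij}-e_0^2k_{ij}$, up to terms which involve only $\Psi$, $\p_t\Psi$, at most one derivative of $k$, and at most two spatial derivatives of $g$. Evaluate this on $(e_a,e_b)$, eliminating $\p_te$ by \eqref{frame}. The traceless part of the result has the form
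\begin{equation}\label{interior}
-\Phi^{-2}\p_t^2v+Lv+F_0(t,x,z).
\end{equation}

Next, $(\dv k)(e_b)$ equals $e_av_{ab}$ up to a function of $(t,x,v,\gamma)$, and
\begin{gather*}
e_av_{a3}=e_3X_3+\tfrac1{\sqrt2}e_AX_A=J_{33},\\
\sqrt2\,e_av_{aB}=e_3X_B-\tfrac1{\sqrt2}e_BX_3+\sqrt2\,e_A\hat v_{AB}=J_{3B}+\sqrt2\,e_A\hat v_{AB}.
\end{gather*}
Hence there is a function $Z(t,x,v,\gamma)$, with $\hat Z=0$, such that on all of $K$
\begin{equation}\label{boundary}
\nu\,(\dv k)(e_3)=\nu J_{33}-Z_3,\qquad \sqrt2\,\nu\,(\dv k)(e_B)=\nu J_{3B}-Z_B+\sqrt2\,\nu\,e_A\hat v_{AB}.
\end{equation}
We set $F=F_0+\p_3Z$, which is a function of $(t,x,z)$. Evaluating \eqref{interior} and \eqref{boundary} at $\bar\g$, where $v=0$ and $\mathrm{Ric}(\bar\g)=O(t^\infty)$, proves (a).

For (b), the right side of \eqref{wave} is $\int_KF_0\cdot w+\p_3(Z\cdot w)$. By \eqref{Green}, the identity \eqref{wave} says that \eqref{interior} vanishes and that $\nu J_{3b}=Z_b$ on $\p K$. Also $e_A\hat v=0$ on $\p K$, because $v\in V$. This proves \eqref{reducedRic}. The equation $\R_{00}=0$ follows from \eqref{R0} and \eqref{lapse}. Finally, on $S$ we have $\Phi=\bar\Phi=1$ and $u_{AB}=\bar u_{AB}-\frac12v_{33}\delta_{AB}$. So \eqref{frame} gives $e_A=\exp(-\frac12\int_0^tv_{33})\,\bar e_A$, and $g|_{TS}$ is conformal to $\bar g|_{TS}\in[q_t]$.
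\end{proof}

\section{Local existence}\label{sec:exist}

We first reduce Theorem \ref{main} to the following statement on the collar, which is proved in Subsection \ref{sec:fixed} and Section \ref{sec:EVE}.

\begin{proposition}\label{prop:collar}
There is a smooth vacuum metric $\g_K=-\Phi^2dt^2+g$ on $[0,T]\times K$, with initial data $(h,k_0)$, which satisfies $\tr k=0$ and condition (iii). Both $T^{-1}$ and a constant $c_0$ with $\Phi^2h\le c_0^2\,g$ are controlled.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For $c=1+c_0\sup_K|dx^3|_h$, the region $\{ct<\min(-x^3,1+x^3),\ t<T\}$ is a future development of the interior of $K$. It therefore embeds in the maximal development $\mathcal M_0$ of $\Sigma\setminus S$.\footnote{In Gaussian coordinates the EVE determine the Taylor series of the metric on the initial slice. So a future development continues smoothly into the past half of the maximal one, and \cite{CG} applies to it.} After a controlled decrease of $T$, it contains $U=[0,T]\times\{-\frac23\le x^3\le-\frac13\}$.

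Extend $\p_t|_U$ to a future timelike vector field on $\mathcal M_0$, and pull back the metric of $\mathcal M_0$ by its flow, starting from $\Sigma\setminus\{x^3>-\frac13\}$. The result agrees with $\g_K$ on $U$. Together they give a vacuum metric on a set
\[
\{(s,p):\ p\in\Sigma,\ 0\le s\le\tau(p)\},
\]
where $\tau>0$ is continuous. Over $K'=\{x^3\ge-\frac12\}$ we have $\tau=T$, and the metric is $\g_K$ with $s=t$. Taking $\tau$ small elsewhere, we may assume that causal vectors satisfy $|\dot p|_h\le b(p)|\dot s|$, with $b$ continuous and equal to $c_0$ on $K'$.

Take a locally finite partition of unity $(\chi_j)_{j\ge0}$ on $\Sigma$ with compact supports, where $\chi_0$ is a fixed function supported in $K'$ and equal to $1$ near $S$. The number $c_1=1+c_0\sup|d\chi_0|_h$ is controlled, so we may assume from the outset that $2c_1T\le1$. If the $\varepsilon_j>0$ are small enough, then $\lambda=\chi_0+\sum_{j\ge1}\varepsilon_j\chi_j$ satisfies $T\lambda\le\tau$ and $b|d\lambda|_h\le c_1$, and tends to $0$ at infinity. Put $t=s/\lambda(p)$ and $\mathcal M=\{0\le t\le T\}$.

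Along a causal curve in $\mathcal M$ parametrised by $s$, we have $|\dot\lambda|\le c_1$. Hence
\[
\dot t=\frac{1-t\dot\lambda}{\lambda}\ge\frac1{2\lambda},\qquad \Big|\frac{d\log\lambda}{dt}\Big|\le2c_1 .
\]
The first inequality shows that the level sets of $t$ are spacelike. By the second, the curve stays over a compact subset of $\Sigma$, where its speed is bounded. An inextendible causal curve thus runs from $t=0$ to $t=T$, so the level sets are Cauchy hypersurfaces. Transporting the points of $\Sigma$ along the gradient of $t$ puts the metric in the form \eqref{metric}. Near $\T$ it is still $\g_K$.
\end{proof}

From now on $T\le T_1\le1$. We use the norms
\[
|f|_s=|f|_s(t)=\sum_{j\le s}\|\p_t^jf(t)\|_{H^{s-j}(K)} .
\]
In three dimensions, Sobolev's inequality gives, for integers $l,l_1,l_2$,
\begin{equation}\label{product}
\|f_1f_2\|_{H^l}\le C\|f_1\|_{H^{l_1}}\|f_2\|_{H^{l_2}}\qquad\text{if }l_1,l_2\ge l\ge0\text{ and }l_1+l_2\ge l+2 .
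\end{equation}
It follows that, for $s\ge2$, $|\cdot|_s$ is an algebra norm and $|f(y)|_s$ is bounded in terms of $|y|_s$, for any smooth function $f$. Applying this to the first derivatives of $f(y)$, we get
\begin{equation}\label{compose}
|f(y)|_s\le C(|y|_{s-1})\,(1+|y|_s),\qquad s\ge3 .
\end{equation}
Here $f$ may also depend on $(t,x)$, and $y$ is assumed to range in a fixed compact subset of its domain. We will also use that
\begin{equation}\label{integrate}
|f|_s(t)\le\int_0^t|\p_tf|_s\qquad\text{if }f=O(t^\infty).
\end{equation}

\subsection{The linear problem}

In this subsection, $v$ and $w$ are sections of any tensor bundle over $K$ with a parallel inner product. The space $V$ consists of the $H^1$ sections whose component in a given parallel subbundle vanishes on $\p K$. We assume that $Q(v,w)=\A^{ij}\p_iv\cdot\p_jw$ is symmetric with smooth coefficients, and that $Q(v,v)\ge\kappa|\p v|^2$ pointwise for some $\kappa>0$. We begin by recalling elliptic regularity, with the dependence of the constant made explicit.

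\begin{lemma}\label{lem:elliptic}
Let $r\ge0$, $f\in H^r$ and $P\in H^{r+1}$. If $v\in V$ and $\int_KQ(v,w)=\int_Kf\cdot w+P\cdot\p w$ for all $w\in V$, then
\[
\|v\|_{H^{r+2}}\le C\big(\|f\|_{H^r}+\|P\|_{H^{r+1}}+\|v\|_{H^1}\big),
\]
where $C$ depends only on $r$, $\kappa$ and $\|\A\|_{H^{\max(3,r+1)}}$.
\end{lemma}

\begin{proof}
This is Nirenberg's argument \cite{Nir}. Work in a chart of $S$, with a cutoff $\chi$ and a trivialisation adapted to the subbundle. Tangential difference quotients preserve $V$. Using them as test functions bounds $\chi\p_Av$ in $H^1$, with a constant depending on $\kappa$ and $\|\A\|_{C^1}\le C\|\A\|_{H^3}$. As $\A^{33}$ is positive definite, the equation then bounds $\p_3^2v$ in $L^2$. This is the case $r=0$.

For $r\ge1$, the section $\chi\p_Av\in V$ solves a problem of the same form. By \eqref{product}, its sources are bounded in $H^{r-1}\times H^r$ by $C(\|f\|_{H^r}+\|P\|_{H^{r+1}}+\|v\|_{H^{r+1}})$. Induction bounds $\chi\p_Av$ in $H^{r+1}$, and the equation bounds $\p_3^2v$ in $H^r$.
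\end{proof}

\begin{proposition}\label{prop:linear}
Let $\rho\ge\kappa$ be a smooth function and let $F,P=O(t^\infty)$ on $[0,T]\times K$. Then there is a unique smooth $v=O(t^\infty)$ with $v(t)\in V$ and
\begin{equation}\label{linear}
\int_K\rho\,\p_t^2v\cdot w+Q(v,w)=\int_KF\cdot w+P\cdot\p w\qquad\text{for all }w\in V .
\end{equation}
For every $m\ge4$ it satisfies
\begin{equation}\label{estimate}
|v|_m^2(t)\le C\int_0^t\Big(|\p_tF|_{m-2}^2+|\p_tP|_{m-1}^2+|\A|_m^2\,|v|_3^2\Big),
\end{equation}
where $C$ depends only on $m$, $\kappa$ and $\sup_{[0,T]}(|\rho|_{m-1}+|\A|_{m-1})$.
\end{proposition}

\begin{proof}
\emph{Energy.} The choice $w=\p_tv$ gives
\[
\frac d{dt}\int_K\Big[\tfrac12\big(\rho|\p_tv|^2+Q(v,v)+|v|^2\big)-P\cdot\p v\Big]\le C|v|_1^2+\|F\|_{L^2}^2+\|\p_tP\|_{L^2}^2 .
\]
Since $\|P\|_{L^2}^2\le\int_0^t\|\p_tP\|_{L^2}^2$, the positivity of $Q$ and Gronwall's inequality yield
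\begin{equation}\label{energy}
|v|_1^2(t)\le C\int_0^t\big(\|F\|_{L^2}^2+\|\p_tP\|_{L^2}^2\big).
\end{equation}
In particular the solution is unique. Note also that $\p_t^jv$ solves \eqref{linear} with the sources
\[
F_j=\p_t^jF-[\p_t^j,\rho]\p_t^2v,\qquad P_j=\p_t^jP-[\p_t^j,\A]\p v .
\]

\emph{Existence.} Take increasing finite-dimensional subspaces $V_n\subset V$ with dense union. With $V_n$ in place of $V$, \eqref{linear} is a linear system of ordinary differential equations. Its solution $v_n$ with zero initial data vanishes to infinite order at $t=0$, and \eqref{energy} applies to each $\p_t^jv_n$. The corresponding sources obey $\|F_j\|_{L^2}+\|\p_tP_j\|_{L^2}\le C_j(1+\sum_{i\le j}|\p_t^iv_n|_1)$. By Gronwall's inequality, every $\p_t^jv_n$ is bounded in $L^\infty([0,T];V)$, uniformly in $n$. A weak limit $v\in C^\infty([0,T];V)$ solves \eqref{linear} and vanishes to infinite order at $t=0$. Suppose that all $\p_t^jv$ lie in $L^\infty H^r$ for some $r\ge1$. Then Lemma \ref{lem:elliptic}, with sources $(F_j-\rho\,\p_t^{j+2}v,P_j)$, shows by induction on $j$ that they all lie in $L^\infty H^{r+1}$. So $v$ is smooth.

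\emph{Higher derivatives.} Expand the commutators and apply \eqref{product}. This gives
\begin{align*}
\|F_{m-1}\|_{L^2}+\|\p_tP_{m-1}\|_{L^2}&\le|\p_tF|_{m-2}+|\p_tP|_{m-1}+C|v|_m+C|\A|_m|v|_3,\\
\|F_j\|_{H^{m-2-j}}+\|P_j\|_{H^{m-1-j}}&\le|F|_{m-2}+|P|_{m-1}+C|v|_{m-1}\qquad(j\le m-2).
\end{align*}
In each product one has $l_1+l_2-l=m-2\ge2$. The only exception is $\p_t^m\A\,\p v$ in the first line, where we use $\|\p v\|_{L^\infty}\le C|v|_3$. By the first line and \eqref{energy}, $|\p_t^{m-1}v|_1^2$ is bounded by the right side of \eqref{estimate} plus $C\int_0^t|v|_m^2$. By the second line and Lemma \ref{lem:elliptic},
\[
\|\p_t^jv\|_{H^{m-j}}\le C\big(\|\p_t^{j+2}v\|_{H^{m-j-2}}+|F|_{m-2}+|P|_{m-1}+|v|_{m-1}\big).
\]
We estimate the last three terms by \eqref{integrate} and take $j=m-2,\dots,0$ in turn. This gives the same bound for $|v|_m^2$, and Gronwall's inequality concludes the proof.
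\end{proof}

\subsection{Solution of the reduced system}\label{sec:fixed}

Consider smooth pairs $(v,e)$ on $[0,T]\times K$ such that $v(t)\in V$, $e$ preserves $TS$, and $v$, $e-\bar e$ are $O(t^\infty)$. We measure them by
\[
E_m(t)=\sup_{[0,t]}\big(|v|_m+|\p_t(\gamma-\bar\gamma)|_{m-1}\big),
\]
and we assume that $E_5(T)\le1$. Then $|e-\bar e|\le CT$ pointwise. So, for small $T$, the inverse of $e$ is uniformly bounded and \eqref{positive} gives $Q(v,v)\ge\kappa|\p v|^2$.

We define a new pair $(v^+,e^+)$ in three steps.
\begin{enumerate}
\item Solve the linear Dirichlet problem \eqref{lapse} for $\Phi$, with $u=\bar u+v$.
\item Solve \eqref{wave} for $v^+$, with $\Phi$, $Q$, $F$, $Z$ computed from $(\Phi,v,e)$.
\item Solve $\p_te^+=\Phi\,e\Lambda(\bar u+v^+)$, with $e^+=\bar e$ at $t=0$.
\end{enumerate}
A fixed point is a solution of the reduced system. Let $E_m^+$ denote the norms of $(v^+,e^+)$.

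\begin{lemma}\label{lem:map}
If $T$ is small, the pair $(v^+,e^+)$ is well defined and smooth, and $v^+$, $e^+-\bar e$ are $O(t^\infty)$. For all $m\ge5$,
\begin{equation}\label{volterra}
E_m^+(t)^2\le C_m\int_0^t(1+E_m^2),
\end{equation}
where $C_m$ depends only on $m$, $\bar\g$ and a bound for $E_{m-1}(T)$. The threshold for $T$ and the constant $C_5$ depend on only finitely many derivatives of $\bar\g$.
\end{lemma}

\begin{proof}
Constants $C$ have the same dependence as $C_m$. By \eqref{integrate}, $|\gamma|_{m-2}\le C$ and $|\gamma|_{m-1}\le C(1+E_m)$.

\emph{The lapse.} The operator $\D=\Delta_g-u_{ab}u_{ab}$ is invertible under Dirichlet conditions and depends smoothly on $t$, so $\Phi$ exists and is smooth. Its coefficients $\alpha$ are functions of $(u,\gamma)$, whence
\begin{equation}\label{coeff}
|\alpha|_{m-2}+|\p_t\alpha|_{m-2}\le C,\qquad|\p_t^2\alpha|_{m-2}\le C(1+E_m).
\end{equation}
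Let $\psi$ vanish on $\p K$. Integration by parts gives $\|\psi\|_{H^1}\le C\|\D\psi\|_{L^2}$. Lemma \ref{lem:elliptic} then gives $\|\psi\|_{H^{r+2}}\le C\|\D\psi\|_{H^r}$ for $r\le m-2$. We apply this to $\p_t^j\psi$ with $r=m-2-j$, for $j=0,\dots,m-2$ in turn, and bound the commutators by \eqref{product}. The result is
\[
|(\psi,\p\psi,\p^2\psi)|_{m-2}\le C|\D\psi|_{m-2}.
\]
Since $\R_{00}(\bar\g)=O(t^\infty)$, we have $\D\bar\Phi=O(t^\infty)$. Taking $\psi=\Phi-\bar\Phi$ at $t=0$, for every $m$, shows that $\Phi-\bar\Phi=O(t^\infty)$. Taking $\psi=\p_t^j(\Phi-\bar\Phi)$ for $j=0,1,2$, and using \eqref{coeff}, shows that
\begin{equation}\label{Psi}
|\Psi|_{m-2}+|\p_t\Psi|_{m-2}\le C,\qquad|\p_t^2\Psi|_{m-2}\le C(1+E_m).
\end{equation}
For $m=5$ this gives $|\Phi-\bar\Phi|\le CT$ pointwise, so $\Phi$ is uniformly positive for small $T$.

\emph{The wave equation.} By Proposition \ref{prop:reduced}(a), $F$ and $Z$ are $O(t^\infty)$. So Proposition \ref{prop:linear}, with $\rho=\Phi^{-2}$ and $P\cdot\p w=Z\cdot\p_3w$, provides $v^+$. We have $|\rho|_{m-1}+|\A|_{m-1}\le C$ and $|\A|_m\le C(1+E_m)$. By \eqref{Psi} and the definition of $E_m$,
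\[
|(z,\p_tz)|_{m-3}\le C,\qquad|(z,\p_tz)|_{m-2}\le C(1+E_m).
\]
The same bounds hold for $(v,\gamma,\p_tv,\p_t\gamma)$ with both indices raised by one. Therefore \eqref{compose} gives $|\p_tF|_{m-2}+|\p_tZ|_{m-1}\le C(1+E_m)$, and \eqref{estimate} becomes
\[
|v^+|_m^2\le C\int_0^t(1+E_m^2)(1+|v^+|_3^2).
\]
For $m=5$, Gronwall's inequality gives $|v^+|_5\le C$. Hence, for all $m\ge5$,
\begin{equation}\label{vplus}
|v^+|_m^2\le C\int_0^t(1+E_m^2),\qquad|v^+|_{m-1}\le C .
\end{equation}
For $m>5$, the second bound is a consequence of the first one at order $m-1$.

\emph{The frame.} Step 3 gives $e^+-\bar e=O(t^\infty)$ and
\[
\p_t(\gamma^+-\bar\gamma)=\big(0,\ \Phi\,e\Lambda(\p v^+)\big)+f(t,x,y),\qquad y=(v^+,\gamma,\Phi,\p\Phi),
\]
where $f$ is smooth and $f(t,x,y)=O(t^\infty)$. The first term is bounded in $|\cdot|_{m-1}$ by $C|v^+|_m$. By \eqref{Psi} and \eqref{vplus}, we have $|(y,\p_ty)|_{m-2}\le C$ and $|(y,\p_ty)|_{m-1}\le C(1+E_m+|v^+|_m)$. So \eqref{integrate} and \eqref{compose} bound the second term by $C\int_0^t(1+E_m+|v^+|_m)$. Together with \eqref{vplus}, this proves \eqref{volterra}.
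\end{proof}

Put $\beta_5=C_5$, and fix $T$ as in Lemma \ref{lem:map} with $\exp(\beta_5T)\le2$. By Lemma \ref{lem:approx}, $T^{-1}$ is controlled. For $m>5$, let $\beta_m$ be the constant $C_m$ which corresponds to the bound $E_{m-1}(T)^2\le\exp(\beta_{m-1}T)$. Let $\mathcal C$ be the set of pairs as above such that
\[
1+E_m(t)^2\le\exp(\beta_mt)\qquad\text{for all }m\ge5\text{ and }t\in[0,T].
\]
This set contains $(0,\bar e)$, is convex, and is compact in $C^\infty([0,T]\times K)$ by the Arzel\`a--Ascoli theorem. By \eqref{volterra}, the map $(v,e)\mapsto(v^+,e^+)$ sends $\mathcal C$ into itself.

The map is also continuous. Indeed, along a convergent sequence in $\mathcal C$, the triples $(\Phi,v^+,e^+)$ are bounded in $C^\infty$. Each of their limit points solves the three linear problems for the limit pair, and these have only one solution.

By Tychonoff's theorem \cite{Tyc}, a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. We obtain a smooth solution of the reduced system on $[0,T]\times K$, with $\g-\bar\g=O(t^\infty)$. The pointwise bounds on $e$ and $\Phi$ show that $c_0$ is controlled.

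\section{Recovery of the Einstein equations}\label{sec:EVE}

By Proposition \ref{prop:reduced}(b), the metric just constructed has all the properties listed in Proposition \ref{prop:collar}, except that we still have to show $\R_{ij}=0$ and $\G=0$. Both tensors are $O(t^\infty)$, because $\g-\bar\g$ and $\mathrm{Ric}(\bar\g)$ are.

The traceless part of $e_0\R_{ij}-\nabla_i\G_j-\nabla_j\G_i$ vanishes by \eqref{reducedRic}. Since $\R_{00}=0$, its trace is $\ell_0$ by \eqref{B0}. Hence
\begin{equation}\label{Rprop}
e_0\R_{ij}=\nabla_i\G_j+\nabla_j\G_i+\ell_0 .
\end{equation}
Applying $e_0$ to \eqref{Bi} and inserting \eqref{Rprop}, we obtain
\[
e_0^2\G_i=\nabla^j(\nabla_i\G_j+\nabla_j\G_i)-\nabla_i\nabla^j\G_j+\ell_1=\Delta_g\G_i+\ell_1 .
\]
Moreover $\G=0$ on $\p K$. So $\G$ solves \eqref{linear} with $V=H^1_0$, $\rho=\Phi^{-2}$, $\A^{ij}=g^{ij}$, $P=0$ and $F=\ell_1$.

Let $H=|\G|_4^2+|\R_{ij}|_3^2$. By \eqref{Rprop} we have $|\p_t\R_{ij}|_3^2\le CH$, and therefore $|\p_tF|_2^2\le CH$. Using \eqref{estimate} with $m=4$ for $\G$, and \eqref{integrate} for $\R_{ij}$, we conclude that
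\[
H(t)\le C\int_0^tH .
\]
Thus $H=0$ and $\mathrm{Ric}(\g)=0$. This proves Proposition \ref{prop:collar}, and with it Theorem \ref{main}. \qed

\end{document}
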